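\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\zf}{\mathrm{ZF}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\ul}{\mathrm{UL}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fd}{\mathfrak{D}}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\fx}{\mathfrak{X}}
\newcommand{\aut}{\operatorname{Aut}}

\begin{document}

\title[Polynomial-time compactness principles]{Polynomial-time compactness principles\\ and the ultrafilter lemma}
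\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowen conjectured in 1990 that a compactness principle whose finite version is decidable in polynomial time is strictly weaker than the ultrafilter lemma over $\zf$. We settle this conjecture for \emph{direct} implications, under the necessary assumption $\p\neq\np$. In a direct implication the principle is applied to an instance built from the finite subalgebras of a Boolean algebra, and an ultrafilter is obtained from the solution by an arbitrary argument. We show that every such implication makes the finite problem $\np$-hard. The problem need not be a constraint satisfaction problem over any template.

We also show that $\p\neq\np$ if and only if, in some symmetric extension, a Boolean algebra has no ultrafilter although all instances of polynomial-time problems built from it are solvable. The conjecture remains open for proofs with nested applications of the principle.
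\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Many combinatorial problems obey a theorem of the following shape.
\begin{itemize}
\item \emph{If every finite part of an instance has a solution, then the whole instance has a solution.}
\end{itemize}
Such a statement is called a \emph{compactness principle}. Graph colouring, the marriage problem, the extension of partial orders and linear equations over a finite field all provide examples. Each of these principles follows from the ultrafilter lemma $\ul$, which we use in the form that every Boolean algebra has an ultrafilter. Their strengths over $\zf$ differ. The principle for $3$-colouring is equivalent to $\ul$ by a theorem of L\"auchli~\cite{lauchli}, while Felgner and Truss~\cite{ft} showed that the order extension principle is strictly weaker.

\subsection{Compactness and complexity}

Every compactness principle comes with a decision problem about finite instances. Cowen~\cite{cowen90,cowen93} turned several $\np$-completeness proofs into proofs of equivalence with $\ul$. He conjectured that a compactness principle whose finite problem is solvable in polynomial time is always strictly weaker than $\ul$. In view of L\"auchli's theorem, the conjecture implies $\p\neq\np$. The question is therefore whether it follows from $\p\neq\np$.

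For constraint satisfaction problems (CSPs) over a finite template, the subject was developed by Rorabaugh, Tardif and Wehlau~\cite{rtw}. K\'atay, T\'oth and Vidny\'anszky~\cite{ktv} proved that the principle of such a template is strictly weaker than $\ul$ exactly when the template has a cyclic polymorphism. The remaining templates have $\np$-complete CSPs, so for these problems Cowen's conjecture does follow from $\p\neq\np$. Bodor~\cite{bodor} proved that the principles of several hard promise CSPs, among them approximate hypergraph colouring, are equivalent to $\ul$. He left open whether a tractable promise CSP can have this property.

The independence proofs in~\cite{ft,ktv} depend on the structure of the problems concerned. In~\cite{ktv}, for instance, cyclic polymorphisms are used to make solutions symmetric. We know of no earlier result of this kind whose only hypothesis is that a polynomial-time algorithm exists.

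\subsection{Direct implications}

The usual way to derive $\ul$ from a compactness principle has three steps.
\begin{enumerate}[(1)]
\item Given a Boolean algebra $B$, assign instances to its finite subalgebras in a functorial way, and let $\Gamma(B)$ be their union.
\item Apply the principle to obtain a solution of $\Gamma(B)$.
\item Deduce in $\zf$ that $B$ has an ultrafilter.
\end{enumerate}
We call such an implication \emph{direct}. For example, L\"auchli's theorem can be proved by taking $\Gamma(B)$ to be the Boolean power of the triangle. We do not require $\Gamma$ to be computable, and the instance assigned to a finite algebra may have any cardinality. The third step is unrestricted, and it need not define an ultrafilter from the solution.

A \emph{problem} will be any hereditary class $\Y$ of finite satisfiable sets of clauses, where the variables may carry additional relational structure. We write $K_{\Y}$ for its compactness principle. This covers CSPs, promise CSPs, the marriage problem, and every problem that asks for an expansion satisfying a universal sentence. The definitions are given in Section~\ref{sect:prelims}. Our main result is the following.

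\begin{theorem}\label{thm:int1}
If $K_{\Y}$ directly implies $\ul$, then $\Y$ is $\np$-hard under polynomial-time many-one reductions.
\end{theorem}

Thus every direct derivation of $\ul$ contains an $\np$-hardness proof. Moreover, one Boolean algebra can serve as a counterexample for all tractable problems at once. This gives a characterisation of $\p\neq\np$ in choiceless set theory.

\begin{theorem}\label{thm:int2}
The following are equivalent.
\begin{enumerate}[(1)]
\item\label{it:pnp} $\p\neq\np$.
\item\label{it:cowen} There is no tractable problem $\Y$ for which $K_{\Y}$ directly implies $\ul$.
\item\label{it:model} Some symmetric extension of the universe contains a Boolean algebra $B$ without ultrafilters such that $\Gamma(B)$ has a solution for every countable construction $\Gamma$ for every tractable problem.
\end{enumerate}
\end{theorem}

These theorems fall short of Cowen's conjecture in one respect. They allow the principle to be applied to many instances built from $B$, but not to a new instance built from an earlier solution. We discuss this in Section~\ref{sect:open}.

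\subsection{The method}

If $\Y$ is not $\np$-hard, then every attempted reduction from $3$-SAT that is correct on satisfiable formulas must fail on some unsatisfiable formula. We obtain $B$ as a limit of such formulas. Two difficulties have to be overcome.

First, a general problem is not monotone: forgetting a relation between variables may take an instance out of $\Y$. A reduction must therefore know \emph{all} the local Boolean relations that hold on the set of satisfying assignments. We arrange this with a variant of a padding construction of Gottlob~\cite{gottlob}.

Second, unsatisfiability must prevent the limit from having a symmetric ultrafilter. For this we use the combinatorial gap theorem of Barto and Kozik~\cite{bk} and a theorem on the polymorphisms of hypergraph colouring~\cite{wrochna,nvwz}. Together these give a proof of the hardness theorem of Dinur, Regev and Smyth~\cite{drs}. The same pair of results is used in~\cite{bodor} to derive $\ul$, whereas we use it to construct models in which $\ul$ fails.

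\subsection*{Outline of the paper}

Section~\ref{sect:prelims} contains the definitions and the two combinatorial theorems that we quote. In Section~\ref{sect:local} we construct systems of local assignments and prove that they cannot be coloured. In Section~\ref{sect:reduction} we turn constructions into polynomial-time reductions. Section~\ref{sect:model} builds the model and proves Theorems~\ref{thm:int1} and~\ref{thm:int2}. Section~\ref{sect:open} lists open problems.

\section{Preliminaries}\label{sect:prelims}

We work in $\zfc$. Models of $\zf$ are obtained as symmetric extensions, for which we refer to~\cite[Chapter 5]{jech}. Statements about such extensions are understood through the forcing relation. We identify $n\in\omega$ with $\{0,\dots,n-1\}$. All Boolean algebras satisfy $0\neq1$. A \emph{3-CNF} is a nonempty conjunction of clauses, each on three distinct variables.

\subsection{Problems and their compactness principles}

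\begin{definition}
Let $\sigma$ be a finite relational signature. A \emph{$\sigma$-instance} $\fx$ consists of a $\sigma$-structure, whose elements are called \emph{variables}, and a set of \emph{clauses}. A clause is a finite disjunction of variables and negated variables. A \emph{solution} of $\fx$ is a truth assignment satisfying all its clauses.

An \emph{embedding} of instances is an injective map which preserves and reflects the relations and sends clauses to clauses. If the inclusion of $\fx'$ in $\fx$ is an embedding, then $\fx'$ is a \emph{subinstance} of $\fx$.
\end{definition}

The relations play no part in the notion of a solution. They describe the object that the clauses come from, and an algorithm may use them.

\begin{definition}
A \emph{problem} is a class $\Y$ of finite solvable $\sigma$-instances which is closed under isomorphisms and subinstances. The \emph{compactness principle} $K_{\Y}$ says that a $\sigma$-instance has a solution whenever all its finite subinstances belong to $\Y$.

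The problem is \emph{tractable} if some polynomial-time algorithm accepts all members of $\Y$ and rejects all finite unsolvable instances.

Problems $\Y_1,\dots,\Y_q$ are \emph{jointly $\np$-hard} if from a 3-CNF $\varphi$ one can compute instances $\fx_1,\dots,\fx_q$ in polynomial time such that
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\fx_j\in\Y_j$ for all $j$, and
\item if $\varphi$ is unsatisfiable, then some $\fx_j$ is unsolvable.
\end{itemize}
When $q=1$ we say that $\Y_1$ is \emph{$\np$-hard}.
\end{definition}

If finitely many tractable problems are jointly $\np$-hard, then running their algorithms decides $3$-SAT, and so $\p=\np$.

\begin{example}
Encode a family $(A_i)_{i\in I}$ of finite sets by the variables $(i,a)$ with $a\in A_i$. Two relations record equality of the first and of the second coordinates. The clauses are $\bigvee_{a\in A_i}(i,a)$ and $\neg(i,a)\vee\neg(i',a)$ for $i\neq i'$. Let $\Y$ consist of the finite subinstances of encodings of families with a transversal, up to isomorphism. This problem is tractable by bipartite matching, and $K_{\Y}$ yields the infinite marriage theorem.
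\end{example}

\begin{example}\label{ex:snp}
Let $\rho$ and $\tau$ be disjoint finite relational signatures, and let $\theta$ be a universal $(\rho\cup\tau)$-sentence in clausal form. Let $\mathcal C$ be a hereditary class of finite $\rho$-structures which have expansions satisfying $\theta$.

We encode a $\rho$-structure as follows. The variables are its elements $a$ and the formal atoms $T(\bar a)$ with $T\in\tau$. Each element $a$ is a unit clause. For every ground instance of a clause of $\theta$ which is not already satisfied by its $\rho$-literals and equality literals, we include the disjunction of its $\tau$-literals and of $\neg a$ for all the elements $a$ that were substituted. Finitely many relations record the symbol of each variable, and the equalities and $\rho$-relations among the entries of variables. Solutions correspond to expansions satisfying $\theta$.

Let $\Y$ consist of the subinstances of encodings of members of $\mathcal C$, up to isomorphism. From a member of $\Y$ one can read off the structure induced on the entries of its variables, and check that the given instance is a subinstance of the encoding of that structure. Hence $\Y$ is tractable whenever $\mathcal C$ can be distinguished in polynomial time from the structures with no expansion satisfying $\theta$. Tractable CSPs and promise CSPs, order extension, and the $4$-colouring of planar graphs are special cases.
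\end{example}

\subsection{Constructions}

Embeddings $\power(m)\to\power(n)$ of finite Boolean algebras correspond to surjections $n\to m$. We use surjections in the next definition.

\begin{definition}
A \emph{construction} $\Gamma$ for a problem $\Y$ consists of instances $\Gamma_n$ for $n\geq1$, and embeddings $\Gamma_\pi\colon\Gamma_m\to\Gamma_n$ for all surjections $\pi\colon n\to m$, such that
\begin{enumerate}[(i)]
\item $\Gamma_{\mathrm{id}}=\mathrm{id}$ and $\Gamma_{\pi\circ p}=\Gamma_p\circ\Gamma_\pi$, and
\item every finite subinstance of every $\Gamma_n$ belongs to $\Y$.
\end{enumerate}
It is \emph{countable} if the variables of all the $\Gamma_n$ are natural numbers.
\end{definition}

An \emph{$n$-partition} of a Boolean algebra $B$ is a tuple $\bar b=(b_0,\dots,b_{n-1})$ of pairwise disjoint nonzero elements with join $1$. For a surjection $\pi\colon n\to m$, let $\pi\bar b$ be the $m$-partition whose $l$th entry is the join of the $b_i$ with $\pi(i)=l$. The partitions are directed under refinement. Take a copy of $\Gamma_n$ for each $n$-partition, and let $\Gamma(B)$ be the direct limit of these copies along the maps $\Gamma_\pi$. This requires no choice.

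Every finite subinstance of $\Gamma(B)$ embeds in some $\Gamma_n$, so $K_{\Y}$ implies that $\Gamma(B)$ has a solution. A solution of $\Gamma(B)$ is the same as a family $(s_{\bar b})$ in which $s_{\bar b}$ is a solution of $\Gamma_n$ for each $n$-partition $\bar b$, and
\begin{equation}\label{eq:coherent}
s_{\pi\bar b}=s_{\bar b}\circ\Gamma_\pi
\end{equation}
for all surjections $\pi$ with domain $n$.

\begin{definition}\label{def:direct}
We say that $K_{\Y}$ \emph{directly implies} $\ul$ if there is a construction $\Gamma$ for $\Y$ such that the following holds in every symmetric extension: each Boolean algebra $B$ for which $\Gamma(B)$ is solvable has an ultrafilter.
\end{definition}

In particular, this is the case if $\Gamma$ has an absolute definition and $\zf$ proves that solvability of $\Gamma(B)$ implies the existence of an ultrafilter on $B$.

\begin{example}\label{ex:sat}
Let $\sigma$ be empty, and let $\Y$ consist of the finite solvable instances whose clauses have at most three literals. Let $\Gamma_n$ have the variable set $\power(n)$, and let its clauses be those with at most three literals which hold in every ultrafilter of $\power(n)$. Let $\Gamma_\pi$ take preimages. The solutions of $\Gamma(B)$ are exactly the ultrafilters of $B$. After renaming the variables, $\Gamma$ is countable.
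\end{example}

\begin{remark}
Constructions account for every canonical instance over the countable atomless algebra $A$. Indeed, let $\aut(A)$ act on an instance $\fx$ whose finite subinstances lie in $\Y$, and suppose that each variable is fixed by the stabiliser of some partition. Fix an $n$-partition $\bar a^n$ for each $n$, and let $\Gamma_n$ be the part of $\fx$ fixed pointwise by its stabiliser. For $\pi\colon n\to m$, let $\Gamma_\pi$ be induced by any automorphism sending $\bar a^m$ to $\pi\bar a^n$. Then $\fx\cong\Gamma(A)$.
\end{remark}

\subsection{Hypergraph colourings and the gap theorem}

Three elements of a Boolean algebra, not necessarily distinct, form a \emph{split triple} if their meet is $0$ and their join is $1$. An ultrafilter contains some, but not all, members of a split triple.

A map $\chi\colon\power(n)\to c$ is a \emph{proper $c$-colouring} if it is not constant on any split triple. These maps are the polymorphisms from the ternary not-all-equal structure on two elements to the one on $c$ elements. The \emph{minor} of $\chi$ along $\pi\colon n\to m$ is the colouring $A\mapsto\chi(\pi^{-1}(A))$ of $\power(m)$.

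\begin{theorem}[\cite{wrochna,nvwz}; see also {\cite[Section 5]{bodor}}]\label{thm:lists}
For every $c\geq2$ there are $d,r\geq1$ and a map $\xi$ with the following properties.
\begin{enumerate}[(1)]
\item For each proper $c$-colouring $\chi$ of $\power(n)$, the set $\xi(\chi)\subseteq n$ is nonempty and has at most $d$ elements.
\item Suppose that $\chi_0,\dots,\chi_r$ are proper $c$-colourings and $\chi_{i+1}$ is the minor of $\chi_i$ along $\pi_i$. Then, for some $i<j$, the image of $\xi(\chi_i)$ under $\pi_{j-1}\circ\dots\circ\pi_i$ meets $\xi(\chi_j)$.
\end{enumerate}
\end{theorem}

We need the gap theorem only for Boolean variables and constraints of arity three.

\begin{theorem}[Barto and Kozik~\cite{bk}]\label{thm:gap}
For all $d,r\geq1$ there are integers $k_0\geq\dots\geq k_r$ with the following property. Let $V$ be a finite set with $|V|\geq k_0$. Suppose that a nonempty set $I(u)\subseteq2^u$ of size at most $d$ is given for every $u\subseteq V$ with $|u|\in\{k_0,\dots,k_r\}$. Suppose also that for every chain $u_0\supseteq\dots\supseteq u_r$ with $|u_i|=k_i$ there are $i<j$ such that
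\[
I(u_i)|_{u_j}\cap I(u_j)\neq\emptyset.
\]
Then there is $f\in2^V$ such that every three-element set $u\subseteq V$ is contained in some $u'$ with $f|_u\in I(u')|_u$.
\end{theorem}

\section{Formulas with known projections}\label{sect:local}

In this section we pad a formula so that the projections of its solutions to small sets of variables are known in advance. The replacement of a variable by $2k+1$ copies is taken from~\cite{gottlob}. It produces clauses whose length grows with $k$. We add pointer variables so that satisfaction can still be checked on triples, which makes the bound in Lemma~\ref{lem:colour} independent of $k$.

\begin{lemma}\label{lem:local}
Fix $k\geq3$. From a 3-CNF $\varphi$ one can compute in polynomial time a set $V$ with $|V|\geq k$, and nonempty sets $L(u)\subseteq2^u$ for all $u\subseteq V$ with $|u|\leq k$, such that the following hold.
\begin{enumerate}[(L1)]
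\item\label{it:l1} If $u\subseteq u'$ and $|u'|\leq k$, then $L(u')|_u=L(u)$.
\item\label{it:l2} If $\varphi$ is satisfiable, then there is $\Omega\subseteq2^V$ with $\Omega|_u=L(u)$ whenever $|u|\leq k$.
\item\label{it:l3} If some $f\in2^V$ satisfies $f|_u\in L(u)$ whenever $|u|=3$, then $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce $2k+1$ \emph{copies} of each variable of $\varphi$. For every clause of $\varphi$, and every choice of $k+1$ copies of each of its three literals, form the \emph{long clause}
\[
C=\lambda^C_1\vee\dots\vee\lambda^C_\ell,\qquad \ell=3k+3,
\]
consisting of the chosen literals. Let $V$ consist of all the copies and of new variables $y^C_0,\dots,y^C_\ell$ for each long clause $C$.

A \emph{pointer} for $C$ is a number $j\in\{1,\dots,\ell\}$. It demands that $\lambda^C_j$ be true, that $y^C_i=1$ for $i<j$, and that $y^C_i=0$ for $i\geq j$. We say that $u$ \emph{touches} $C$ if it contains some $y^C_i$. Put $\alpha\in2^u$ in $L(u)$ if one can choose pointers for the long clauses touched by $u$ whose demands are consistent with each other and with $\alpha$. Note that $\alpha$ and these pointers together fix the values of at most $|u|$ copies. For fixed $k$, all this is computable in polynomial time.

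\emph{Proof of \ref{it:l1}.} Restrictions of members of $L(u')$ clearly belong to $L(u)$. Conversely, let $|u|<k$, take $\alpha\in L(u)$ with suitable pointers, and add one variable to $u$. If its value is already demanded, use that value. If it is a copy whose value is not demanded, use either value. Otherwise it is $y^C_i$ for a long clause $C$ not touched by $u$. Fewer than $k$ copies have been fixed, so we can point to a literal of $C$ whose copy is still free, and use the value that this pointer demands. This proves \ref{it:l1}. Since $L(\emptyset)$ contains the empty assignment, all the sets $L(u)$ are nonempty.

\emph{Proof of \ref{it:l2}.} Let $\Omega$ consist of the assignments on $V$ which, for every long clause, meet the demands of some pointer. Then $\Omega|_u\subseteq L(u)$. Take $\alpha\in L(u)$ with suitable pointers, and fix a satisfying assignment of $\varphi$. Give every copy that has not been fixed the value of its original variable. Each long clause contains $k+1$ copies of a true literal of $\varphi$, and at most $k$ of them were fixed. Hence each long clause not touched by $u$ has a true literal to which we can point. The pointers now determine a member of $\Omega$ extending $\alpha$.

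\emph{Proof of \ref{it:l3}.} Let $C$ be a long clause. We have $f(y^C_0)=1$ and $f(y^C_\ell)=0$, so $f(y^C_{j-1})=1$ and $f(y^C_j)=0$ for some $j$. Apply the hypothesis to these two variables and the copy in $\lambda^C_j$. The pointer must be $j$, so $f$ satisfies $\lambda^C_j$. Thus $f$ satisfies all long clauses.

Give each variable of $\varphi$ the majority value of its copies. If a clause of $\varphi$ were false, then each of its literals would have $k+1$ false copies, and these would form a false long clause. Hence $\varphi$ is satisfied.
\end{proof}

We call $(V,L)$ the \emph{$k$-system} of $\varphi$. By listing $L(u)$ lexicographically, we identify it with a positive integer which is at most $2^{|u|}$. For $u\subseteq u'$ we write $\rho_{u',u}\colon L(u')\to L(u)$ for the restriction map. It is surjective by \ref{it:l1}.

\begin{lemma}\label{lem:colour}
For every $c\geq2$ there is $w\geq3$ with the following property. Let $k\geq w$, and let $(V,L)$ be the $k$-system of an unsatisfiable 3-CNF. Suppose that maps $\chi_u\colon\power(L(u))\to c$ are given for $|u|\leq w$, and that $\chi_u$ is the minor of $\chi_{u'}$ along $\rho_{u',u}$ whenever $u\subseteq u'$. Then some $\chi_u$ is constant on a split triple.
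\end{lemma}

\begin{proof}
Take $d,r,\xi$ from Theorem~\ref{thm:lists} and $k_0,\dots,k_r$ from Theorem~\ref{thm:gap}, and put $w=\max(k_0,3)$. Suppose that all the $\chi_u$ are proper, and let $I(u)=\xi(\chi_u)\subseteq L(u)$.

A chain $u_0\supseteq\dots\supseteq u_r$ with $|u_i|=k_i$ gives a chain of minors $\chi_{u_0},\dots,\chi_{u_r}$. Hence $I(u_i)|_{u_j}$ meets $I(u_j)$ for some $i<j$. By Theorem~\ref{thm:gap} and \ref{it:l1}, there is $f\in2^V$ with $f|_u\in L(u)$ for every three-element set $u$. By \ref{it:l3} the formula is satisfiable, a contradiction.
\end{proof}

\section{Reductions from constructions}\label{sect:reduction}

We next place finite parts of a construction on the sets $L(u)$ and glue them together. The resulting reduction is always correct on satisfiable formulas. If the problem is not hard, it must therefore make a mistake on an unsatisfiable one.

\begin{lemma}\label{lem:reduction}
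Let $\Gamma^1,\dots,\Gamma^q$ be constructions for problems $\Y_1,\dots,\Y_q$ which are not jointly $\np$-hard. Let $t\geq1$, and let $\ff^j_N$ be a finite subinstance of $\Gamma^j_N$ for $1\leq j\leq q$ and $1\leq N\leq2^t$.

Then there are $k\geq3t$, an unsatisfiable 3-CNF with $k$-system $(V,L)$, and solutions $s^j_u$ of $\ff^j_{L(u)}$ for $|u|\leq t$, such that
\begin{equation}\label{eq:agree}
\Gamma^j_{\rho_{u\cup u',u}}(x)=\Gamma^j_{\rho_{u\cup u',u'}}(x')
\quad\Longrightarrow\quad s^j_u(x)=s^j_{u'}(x')
\end{equation}
for all variables $x$ of $\ff^j_{L(u)}$ and $x'$ of $\ff^j_{L(u')}$.
\end{lemma}

\begin{proof}
Let $a\geq2$ bound the arities in the signatures of the problems, and put $k=2at$. Let $\varphi$ be any 3-CNF, with $k$-system $(V,L)$. We define an instance $\fx_j(\varphi)$ for each $j$, and drop the index $j$ while doing so.

Consider the pairs $(u,x)$, where $|u|\leq t$ and $x$ is a variable of $\ff_{L(u)}$. For $U\supseteq u$ with $|U|\leq k$, put
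\[
(u,x)^U=\Gamma_{\rho_{U,u}}(x)\in\Gamma_{L(U)}.
\]
Given pairs $(u_1,x_1),\dots,(u_l,x_l)$, the equalities and relations among the variables $(u_i,x_i)^U$ are the same for every $U\supseteq u_1\cup\dots\cup u_l$ of size at most $k$. This is because $\Gamma$ is functorial and its maps are embeddings.

Identify two pairs if their images are equal, and let a relation hold of a tuple of pairs if it holds of their images. The identification is transitive since $k\geq3t$, and it respects the relations since $k\geq2at$. The resulting classes are the variables of $\fx(\varphi)$. Its clauses are the images of the clauses of the instances $\ff_{L(u)}$.

The instance $\fx(\varphi)$ can be computed in polynomial time. Indeed, there are polynomially many pairs. The only information needed about $\Gamma$ concerns the instances $\ff_N$ and their images under the maps $\Gamma_p$ for surjections $p\colon N'\to N$ with $N'\leq2^k$. This is a finite table which does not depend on $\varphi$.

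Suppose that $\varphi$ is satisfiable. Take $\Omega$ from \ref{it:l2}, identify it with a positive integer, and let $\rho_u\colon\Omega\to L(u)$ be the restriction map. These maps are surjective for all $|u|\leq k$, and
\[
\Gamma_{\rho_u}(x)=\Gamma_{\rho_U}\bigl((u,x)^U\bigr)
\]
whenever $u\subseteq U$. As $\Gamma_{\rho_U}$ is an embedding, the map $(u,x)\mapsto\Gamma_{\rho_u}(x)$ induces an embedding of $\fx(\varphi)$ into $\Gamma_\Omega$. Therefore $\fx(\varphi)\in\Y$.

Since the problems are not jointly $\np$-hard, there must be an unsatisfiable $\varphi$ for which all the instances $\fx_j(\varphi)$ are solvable. Fix a solution of each, and let $s^j_u(x)$ be its value on the class of $(u,x)$.
\end{proof}

\section{Boolean algebras without ultrafilters}\label{sect:model}

The following theorem contains both results of the introduction.

\begin{theorem}\label{thm:main}
Let $(\Gamma^j)_{j\in J}$ be a family of constructions for problems $(\Y_j)_{j\in J}$. Suppose that no finite subfamily of these problems is jointly $\np$-hard. Then some symmetric extension with no new reals contains a Boolean algebra $B$ without ultrafilters such that every $\Gamma^j(B)$ has a solution.
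\end{theorem}

We derive the consequences first.

\begin{proof}[Proof of Theorem~\ref{thm:int1}]
Suppose that $\Y$ is not $\np$-hard, and let $\Gamma$ be any construction for $\Y$. Theorem~\ref{thm:main}, applied to $\Gamma$ alone, shows that $\Gamma$ does not satisfy the condition of Definition~\ref{def:direct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int2}]
Assume $\p\neq\np$. Then no finite family of tractable problems is jointly $\np$-hard. Item~\ref{it:cowen} follows from Theorem~\ref{thm:int1}. For item~\ref{it:model}, apply Theorem~\ref{thm:main} to all countable constructions for tractable problems. Problems and countable constructions are coded by reals, so the extension has no new ones.

If $\p=\np$, then the problem in Example~\ref{ex:sat} is tractable, and the construction given there refutes both~\ref{it:cowen} and~\ref{it:model}.
\end{proof}

For a finite structure $\fa$, the \emph{Boolean power} $\fa[B]$ is the direct limit of the powers $\fa^n$ over the partitions of $B$. If $\fa$ maps homomorphically to a finite structure $\fd$, then the promise CSP of $(\fa,\fd)$ asks to distinguish the structures that map to $\fa$ from those that do not map to $\fd$.

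\begin{corollary}
Assume $\p\neq\np$. Then some symmetric extension contains a Boolean algebra $B$ without ultrafilters such that $\fa[B]$ maps homomorphically to $\fd$ whenever the promise CSP of $(\fa,\fd)$ is solvable in polynomial time.
\end{corollary}

\begin{proof}
Use Example~\ref{ex:snp}, where $\mathcal C$ consists of the finite structures that map to $\fa$ and $\theta$ describes a homomorphism to $\fd$. The encodings of the powers $\fa^n$, with the maps induced by $x\mapsto x\circ\pi$, form a countable construction $\Gamma$ for this problem. The instance $\Gamma(B)$ encodes $\fa[B]$. Now apply Theorem~\ref{thm:int2}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

We first construct the algebra in the ground model, together with enough automorphisms.

\begin{lemma}\label{lem:group}
Under the hypotheses of Theorem~\ref{thm:main}, there are a Boolean algebra $B$, solutions $(s^j_{\bar b})$ of the instances $\Gamma^j(B)$, and a group $\Lambda\leq\aut(B)$ such that
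\begin{enumerate}[(a)]
\item\label{it:inv} $s^j_{g\bar b}=s^j_{\bar b}$ for all $j\in J$, all $g\in\Lambda$ and all partitions $\bar b$, and
\item\label{it:orbit} for every finite $E\subseteq B$, some orbit of the pointwise stabiliser of $E$ in $\Lambda$ contains a split triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the first-order language with the symbols $\wedge,\vee,\neg,0,1$, unary predicates $D_1,D_2,\dots$, and an $n$-ary predicate $S^j_{n,v}$ for each variable $v$ of each $\Gamma^j_n$. Let $T$ consist of the following axioms, for all $m,n\geq1$ and $j\in J$.
\begin{enumerate}[(T1)]
\item\label{it:t1} We have $0,1\in D_1$, $0\neq1$ and $D_m\subseteq D_{m+1}$. The operations send elements of $D_m$ into $D_{2m}$. The usual identities axiomatising Boolean algebras, each in at most three variables, hold for elements of $D_m$.
\item\label{it:t2} For each clause $C$ of $\Gamma^j_n$: if $\bar b$ is an $n$-partition with entries in $D_m$, then the truth values $S^j_{n,v}(\bar b)$ satisfy $C$.
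\item\label{it:t3} For each surjection $\pi\colon n\to n'$ and each variable $v$ of $\Gamma^j_{n'}$: if $\bar b$ is an $n$-partition with entries in $D_m$, then
\[
S^j_{n',v}(\pi\bar b)\leftrightarrow S^j_{n,\Gamma^j_\pi(v)}(\bar b).
\]
\item\label{it:t4} For each finite set $\Delta$ of formulas $\theta(x,\bar z)$ of the language: for all $\bar z$ there is a split triple $x_1,x_2,x_3$ in $D_1$ such that, for every $\theta\in\Delta$, the three statements $\theta(x_i,\bar z)$ have the same truth value.
\end{enumerate}
We show that every finite $T_0\subseteq T$ has a finite model.

\emph{The parameters.} Let $M\geq3$ bound the numbers $m,n$ belonging to the axioms of types \ref{it:t1}--\ref{it:t3} in $T_0$. Let $c\geq2$ bound $2^{|\Delta|}$ for the axioms of type \ref{it:t4} in $T_0$. Take $w$ from Lemma~\ref{lem:colour}, and put $t=M^2w$.

For each of the finitely many $j$ occurring in $T_0$ and each $N\leq2^t$, define a finite subinstance $\ff^j_N$ of $\Gamma^j_N$. Its variables are the $\Gamma^j_p(v)$, where $S^j_{n,v}$ occurs in $T_0$ and $p\colon N\to n$ is surjective. Its clauses are the corresponding images of the clauses $C$ that appear in axioms of type \ref{it:t2} in $T_0$. Lemma~\ref{lem:reduction} gives $k\geq3t$, the $k$-system $(V,L)$ of an unsatisfiable formula, and solutions $s^j_u$.

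\emph{The universe.} Consider the pairs $(u,A)$ with $|u|\leq t$ and $A\subseteq L(u)$. Identify $(u,A)$ and $(u',A')$ if $A$ and $A'$ have the same preimage in $L(u\cup u')$. This is an equivalence relation by \ref{it:l1}, since $k\geq3t$. The universe is the set of classes $[u,A]$, and we say that $[u,A]$ is \emph{carried by} $u$. It is then carried by every superset of $u$ of size at most $t$. Let $D_m$ consist of the elements carried by a set of size at most $mw$.

If the arguments of a Boolean operation are carried by a common set $u$, compute the operation in $\power(L(u))$. Taking preimages in $L(u\cup u')$ shows that the result is independent of $u$. On all other arguments let the value be $0$. For each $u$, the map $A\mapsto[u,A]$ is injective and preserves the operations and constants. Any $M$ elements of $D_M$ are carried by a common set of size at most $t$. Hence the axioms of type \ref{it:t1} in $T_0$ hold.

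\emph{The predicates.} Suppose that $S^j_{n,v}$ occurs in $T_0$, and that
\begin{equation}\label{eq:rep}
\bar b=\bigl([u,p^{-1}(0)],\dots,[u,p^{-1}(n-1)]\bigr)
\end{equation}
for some $u$ and some surjection $p\colon L(u)\to n$. Give $S^j_{n,v}(\bar b)$ the truth value $s^j_u(\Gamma^j_p(v))$. If $(u',p')$ represents the same tuple, then
\[
p\circ\rho_{u\cup u',u}=p'\circ\rho_{u\cup u',u'},
\]
so~\eqref{eq:agree} shows that the value is well defined. In all remaining cases let the predicates $S^j_{n,v}$ be false.

For $m,n\leq M$, every $n$-partition with entries in $D_m$ has the form~\eqref{eq:rep}. The axioms of type \ref{it:t2} in $T_0$ therefore hold, because $s^j_u$ satisfies $\Gamma^j_p(C)$. If $p$ represents $\bar b$, then $\pi\circ p$ represents $\pi\bar b$. Hence the axioms of type \ref{it:t3} in $T_0$ follow from $\Gamma^j_{\pi\circ p}=\Gamma^j_p\circ\Gamma^j_\pi$.

Finally, consider an axiom of type \ref{it:t4} in $T_0$, and fix $\bar z$. For $|u|\leq w$, colour $A\subseteq L(u)$ by the set of $\theta\in\Delta$ for which $\theta([u,A],\bar z)$ holds. This uses at most $c$ colours. The colour depends only on $[u,A]$, so these colourings are minors of one another as required in Lemma~\ref{lem:colour}. That lemma supplies the split triple.

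\emph{The limit.} By compactness, $T$ is consistent. Let $\fm$ be a model of $T$ which is $\omega$-saturated and strongly $\omega$-homogeneous; see~\cite[Chapter 10]{hodges}. The latter condition means that finite tuples of the same type are conjugate under $\aut(\fm)$. Put $B=\bigcup_m D_m^{\fm}$. This is a Boolean algebra by \ref{it:t1}. For an $n$-partition $\bar b$ of $B$, let $s^j_{\bar b}(v)$ be the truth value of $S^j_{n,v}(\bar b)$. By \ref{it:t2} and \ref{it:t3}, these are solutions of the instances $\Gamma^j_n$ satisfying~\eqref{eq:coherent}.

Let $\Lambda$ consist of the restrictions to $B$ of the automorphisms of $\fm$. Then \ref{it:inv} holds. Let $E\subseteq B$ be finite. By \ref{it:t4} and saturation, there is a split triple in $D_1^{\fm}$ whose members have the same complete type over $E$. By homogeneity they lie in one orbit of the pointwise stabiliser of $E$. This proves \ref{it:orbit}.
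\end{proof}

The last step is the standard one of representing atoms by sets of generic sets, as in the Jech--Sochor theorem~\cite[Chapter 6]{jech}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B$, the solutions and $\Lambda$ from Lemma~\ref{lem:group}. Force with the countable partial functions from $B\times\omega_1\times\omega_1$ to $2$. This forcing is countably closed, so it adds no reals. Let $G$ be the group of permutations of $B\times\omega_1$ of the form
\[
\gamma(b,\alpha)=(g(b),h_b(\alpha)),
\]
where $g\in\Lambda$ and each $h_b$ is a permutation of $\omega_1$. It acts on conditions through the first two coordinates. For finite $E\subseteq B$, let $G_E$ be the pointwise stabiliser of $E\times\omega_1$. These subgroups generate a normal filter. Let $\mathcal N$ be the resulting symmetric extension.

Let $\dot x_{b,\alpha}$ name the generic subset of $\omega_1$ at $(b,\alpha)$, and let $\dot A_b$ be the canonical name for $\{x_{b,\alpha}:\alpha<\omega_1\}$. These names are hereditarily symmetric, and $\gamma\dot A_b=\dot A_{g(b)}$. The sets $A_b$ are distinct by genericity.

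Transfer the Boolean operations and the solutions to $\widetilde B=\{A_b:b\in B\}$. Since $\Lambda\leq\aut(B)$ and \ref{it:inv} holds, the canonical names for the transferred objects are fixed by $G$. Thus, in $\mathcal N$, the set $\widetilde B$ is a Boolean algebra and every $\Gamma^j(\widetilde B)$ has a solution.

Suppose that a condition $p$ forces a hereditarily symmetric name $\dot U$ to be an ultrafilter on $\widetilde B$. Choose a finite $E$ such that $G_E$ fixes $\dot U$, and take a split triple as in \ref{it:orbit}. There are members $b,b'$ of this triple and a condition $q\leq p$ such that
\[
q\Vdash\dot A_b\in\dot U\ \text{ and }\ \dot A_{b'}\notin\dot U.
\]
Choose $g\in\Lambda$ which fixes $E$ pointwise and sends $b$ to $b'$. Let $Z\subseteq\omega_1$ be the countable set of second coordinates occurring in the domain of $q$. For $e\in E$ let $h_e$ be the identity, and for $e\in B\setminus E$ let $h_e$ be a permutation with $h_e(Z)\cap Z=\emptyset$. Together with $g$, these define $\gamma\in G_E$.

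The conditions $q$ and $\gamma q$ agree on $E\times\omega_1\times\omega_1$ and have disjoint domains elsewhere, so they are compatible. But $\gamma q$ forces $\dot A_{b'}\in\dot U$, a contradiction. Hence $\widetilde B$ has no ultrafilter in $\mathcal N$.
\end{proof}

\section{Conclusion and open problems}\label{sect:open}

For direct implications, Cowen's conjecture is equivalent to $\p\neq\np$. We have not proved the unrestricted statement, which in our notation reads as follows.

\begin{question}
Assume $\p\neq\np$, and let $\Y$ be tractable. Is there a model of $\zf$ in which $K_{\Y}$ holds and $\ul$ fails?
\end{question}

The model of Theorem~\ref{thm:main} contains new instances, defined from the solutions that we added. To repeat Lemma~\ref{lem:reduction} for these instances, a reduction would have to compute local parts of a solution of the whole instance $\Gamma_\Omega$. Lemma~\ref{lem:local} provides only the local Boolean relations, and a solution of $\fx(\varphi)$ need not extend to $\Gamma_\Omega$. A positive answer to the next question would avoid this difficulty and complete the proof of the conjecture.

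\begin{question}
If $K_{\Y}$ implies $\ul$ over $\zf$, does it imply $\ul$ directly?
\end{question}

Finally, the reductions in Lemma~\ref{lem:reduction} are of a very restricted kind, so Theorem~\ref{thm:int1} gives only a necessary condition.

\begin{question}
Is there a natural class of reductions under which $\Y$ is $\np$-hard exactly when $K_{\Y}$ directly implies $\ul$?
\end{question}

\begin{thebibliography}{NVWZ25}

\bibitem[BK22]{bk}
L.~Barto and M.~Kozik.
Combinatorial gap theorem and reductions between promise CSPs.
In \emph{Proceedings of SODA 2022}, pages 1204--1220, 2022.

\bibitem[Bod26]{bodor}
B.~Bodor.
Equivalences of promise compactness principles.
arXiv:2604.08365, 2026.

\bibitem[Cow90]{cowen90}
R.~H. Cowen.
Two hypergraph theorems equivalent to BPI.
\emph{Notre Dame Journal of Formal Logic}, 31(2):232--240, 1990.

\bibitem[Cow93]{cowen93}
R.~H. Cowen.
Some connections between set theory and computer science.
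In \emph{Computational Logic and Proof Theory}, Lecture Notes in Computer Science 713. Springer, 1993.

\bibitem[DRS05]{drs}
I.~Dinur, O.~Regev, and C.~Smyth.
The hardness of 3-uniform hypergraph coloring.
\emph{Combinatorica}, 25(5):519--535, 2005.

\bibitem[FT99]{ft}
U.~Felgner and J.~K. Truss.
The independence of the prime ideal theorem from the order-extension principle.
\emph{Journal of Symbolic Logic}, 64(1):199--215, 1999.

\bibitem[Got12]{gottlob}
G.~Gottlob.
On minimal constraint networks.
\emph{Artificial Intelligence}, 191--192:42--60, 2012.

\bibitem[Hod93]{hodges}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem[Jec73]{jech}
T.~Jech.
\emph{The Axiom of Choice}.
North-Holland, 1973.

\bibitem[KTV23]{ktv}
T.~K\'atay, L.~M. T\'oth, and Z.~Vidny\'anszky.
The CSP dichotomy, the axiom of choice, and cyclic polymorphisms.
arXiv:2310.00514, 2023.

\bibitem[L\"au71]{lauchli}
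H.~L\"auchli.
Coloring infinite graphs and the Boolean prime ideal theorem.
\emph{Israel Journal of Mathematics}, 9:422--429, 1971.

\bibitem[NVWZ25]{nvwz}
T.-V. Nakajima, Z.~Verwimp, M.~Wrochna, and S.~\v{Z}ivn\'y.
Complexity of approximate conflict-free, linearly-ordered, and nonmonochromatic hypergraph colourings.
In \emph{Proceedings of ICALP 2025}, 2025.

\bibitem[RTW17]{rtw}
D.~Rorabaugh, C.~Tardif, and D.~Wehlau.
Logical compactness and constraint satisfaction problems.
\emph{Logical Methods in Computer Science}, 13(1:1):1--11, 2017.

\bibitem[Wro22]{wrochna}
M.~Wrochna.
A note on hardness of promise hypergraph colouring.
arXiv:2205.14719, 2022.

\end{thebibliography}

\end{document}
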